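\documentclass[11pt,a4paper]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{The rate of convergence in the Brown--Erd\H{o}s--S\'os problem\\ for an odd number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $f_r(n,v,e)$ be the largest size of an $n$-vertex $r$-uniform hypergraph in which no $v$ vertices contain $e$ edges. Shangguan proved that $f_r(n,er-2(e-1),e)/n^2$ converges, and Chao, Huang and Liu showed that the limit is $1/(r^2-r-1)$ when $e$ is odd. We study the error term. For all $r\ge3$ and odd $e\ge5$ we prove that
\[
f_r(n,er-2(e-1),e)\le \frac{n^2}{r^2-r-1}-\Omega\big(n^{2-4/(e+5)}\big).
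\]
Thus the exponent of the error tends to that of the main term as $e$ grows. The same holds for every integer exponent $k\ge2$. For $e=3$ and all $r\ge4$ we determine the order of the error, showing that $f_r(n,3r-4,3)=n^2/(r^2-r-1)-\Theta(n^{3/2})$. For $e=5$ we give a construction with a power-saving error term.
\end{abstract}

\section{Introduction}

This paper concerns the second-order behaviour of an extremal function of Brown, Erd\H{o}s and S\'os \cite{BES}. We first fix some notation.

An \emph{$r$-graph} is a family of $r$-element sets, called its edges. It is \emph{$\mathscr{G}_r(v,e)$-free} if every $e$ distinct edges span more than $v$ vertices, and $f_r(n,v,e)$ is the largest number of edges in such an $r$-graph on $[n]=\{1,\ldots,n\}$. Throughout, $r>k\ge2$ and $e\ge3$ are fixed integers, $R=\binom rk$, and $n$ is large. Implicit constants may depend on $r,k,e$.

Brown, Erd\H{o}s and S\'os showed that $f_r(n,er-(e-1)k,e)$ has order $n^k$. They conjectured for $(r,k)=(3,2)$ that the limit
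\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{f_r(n,er-(e-1)k,e)}{n^k}
\end{equation}
exists, and Shangguan and Tamo \cite{ST} raised the question for all $r$ and $k$. Building on work of Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko \cite{64}, Delcourt and Postle \cite{DP} proved the original conjecture. Shangguan \cite{S} then proved that the limit exists for $k=2$ and every $r$.

The value of \eqref{eq:limit} was found in a growing list of cases, see \cite{Glock,ST,64,567,LS,BPSWZ}. Recently Chao, Huang and Liu \cite{CHL} determined it whenever $r\ge4$ or $e$ is odd, and Camelo, Wang and Zhao \cite{CWZ} completed the case of triple systems with $e$ even. (We quote \cite{CHL} from the accounts in \cite{BPSWZ,CWZ}.) For odd $e$ the answer does not depend on $e$. A \emph{diamond} is a pair of edges with exactly $k$ common vertices. Its two edges contain $2R-1$ sets of size $k$ in total, and the theorem of \cite{CHL} says that the \emph{deficit}
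\[
D(n)=D_{r,k,e}(n):=\frac{2}{2R-1}\binom nk-f_r(n,er-(e-1)k,e)
\]
is $o(n^k)$ for every odd $e$.

Our main result shows that, although the limit is the same for all odd $e$, it is approached very slowly when $e$ is large.

\begin{theorem}\label{thm:main}
Let $r>k\ge2$, let $e\ge3$ be odd, and suppose that $(e,r)\ne(3,k+1)$. Put
\begin{equation}\label{eq:h}
h=\begin{cases}\lfloor (e+9)/4\rfloor&\text{if $e\ge5$ and $r\ge k+2$,}\\ \lfloor (e+8)/4\rfloor&\text{otherwise.}\end{cases}
\end{equation}
Then $D(n)=\Omega(n^{k-1/h})$. In particular, $D(n)=\Omega(n^{k-4/(e+5)})$.
\end{theorem}

For $k=2$, $r\ge4$ and $e=3,5,7,11,15$, the exponents are $\frac32,\frac53,\frac74,\frac95,\frac{11}6$. For every $r$ and $k$ the exponent tends to the largest possible value $k$, so no error term $O(n^{k-\epsilon})$ with a fixed $\epsilon>0$ is valid for all $e$. The exception in the theorem cannot be dropped, since $D_{3,2,3}(n)=O(n\log n)$; see Section~\ref{sub:three}.

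For $e=3$ and $k=2$, Theorem~\ref{thm:main} is sharp in every uniformity to which it applies. The main term in the next result is due to Shangguan and Tamo \cite{ST}.

\begin{theorem}\label{thm:three}
For every $r\ge4$,
\[
f_r(n,3r-4,3)=\frac{n^2}{r^2-r-1}-\Theta(n^{3/2}).
\]
\end{theorem}

We also obtain a power saving for five edges.

\begin{theorem}\label{thm:five}
For all $r>k\ge2$ and $e\in\{3,5\}$ there is $\epsilon>0$ such that $D(n)=O(n^{k-\epsilon})$.
\end{theorem}

We do not determine the exact exponent of $D(n)$ for any $e\ge5$. For odd $e\ge7$ we leave open whether there is a power saving at all.

We now outline the proof of Theorem~\ref{thm:main}. For a nonempty set $S$ of edges, let $V(S)$ be their union and put
\[
d(S)=|V(S)|-(r-k)|S|-k.
\]
Call $S$ \emph{tight} if $d(S)=0$ and \emph{dense} if $d(S)<0$. We shorten $\mathscr{G}_r(er-(e-1)k,e)$-free to \emph{free}; this means that $d(S)>0$ whenever $|S|=e$. A free $r$-graph is \emph{admissible} if it has no dense set of at most $e$ edges. Two edges are \emph{adjacent} if they share at least $k$ vertices, and \emph{connected sets} and \emph{components} refer to this relation. A $k$-set is \emph{covered} if it lies in an edge, and $U(\F)$ is the family of $k$-sets not covered by $\F$.

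The first step is a stability statement that loses only a constant factor.

\begin{lemma}\label{lem:stability}
Let $e$ be odd. There is a constant $K>0$ such that every free $\F\subseteq\binom{[n]}r$ contains an admissible $r$-graph $\HH$ on $[n]$ whose components are all diamonds and which satisfies
\[
|U(\HH)|\le K\left(\frac{2}{2R-1}\binom nk-|\F|\right)+O(n^{k-1}).
\]
\end{lemma}

The second step is the heart of the paper.

\begin{lemma}\label{lem:uncovered}
Let $r,k,e,h$ be as in Theorem~\ref{thm:main}. If $\HH\subseteq\binom{[n]}r$ is admissible and all its components are diamonds, then $|U(\HH)|=\Omega(n^{k-1/h})$.
\end{lemma}

Since $h\ge2$, Theorem~\ref{thm:main} follows by applying the two lemmas to an extremal $\F$.

The proof of Lemma~\ref{lem:stability} combines a degree bound near dense sets, in the spirit of \cite{DP,S}, with a quantitative form of the forest argument of \cite{CHL} (see \cite[Section 4.1]{CWZ}). For Lemma~\ref{lem:uncovered}, suppose that $k=2$ and that only $n^2/s$ pairs are uncovered. Gluing diamonds along uncovered pairs produces chains whose number grows by a factor of about $s$ for each diamond. As in the Moore bound for graphs of large girth, short chains with the same start have different ends. Because $e$ is odd, these ends are also confined to a small set. The last point adapts an argument of Alon, Moitra and Sudakov \cite[Section 3]{AMS} on induced matchings, which corresponds to chains of two diamonds.

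We prove Lemma~\ref{lem:stability} in Section~\ref{sec:stability} and Lemma~\ref{lem:uncovered} in Section~\ref{sec:uncovered}. Section~\ref{sec:constructions} contains the constructions for Theorems~\ref{thm:three} and~\ref{thm:five}.

\section{Proof of Lemma~\ref{lem:stability}}\label{sec:stability}

\subsection{Components}

Single edges and diamonds are tight. For disjoint nonempty sets of edges $S,S'$ we have
\begin{equation}\label{eq:glue}
d(S\cup S')=d(S)+d(S')+k-|V(S)\cap V(S')|.
\end{equation}
In particular, adding an edge or a disjoint diamond with at least $k$ vertices in $V(S)$ does not increase $d(S)$. So connected sets have $d\le0$, and every component of a free $r$-graph has fewer than $e$ edges. It also follows that connected subsets of a tight component are tight. Different components cover disjoint families of $k$-sets.

The \emph{spine} of a diamond is the intersection of its edges, and its other vertices are its \emph{tips}. A $k$-subset of its vertex set that lies in neither edge is a \emph{missing set}.

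\begin{lemma}\label{lem:clean}
By deleting $O(n^{k-1})$ edges from a free $r$-graph on $[n]$, one can ensure that all components are tight and that no set of $e-1$ edges is dense.
\end{lemma}

\begin{proof}
Suppose that a $(k-1)$-set $T$ lies in edges of $e$ different dense components. We can choose exactly $e$ edges by taking some number $i\ge0$ of these components in full, and a connected subset of one more that has an edge through $T$. By \eqref{eq:glue}, the chosen set has $d\le-i+i=0$, a contradiction. Hence there are $O(n^{k-1})$ dense components. Delete them.

Next, as in \cite{S}, while some $(k-1)$-set lies in at least one and fewer than $e$ edges, delete those edges. This costs $O(n^{k-1})$ edges, and the components remain tight. A dense set $S$ of $e-1$ edges could now be extended by an edge with at least $k-1$ vertices in $V(S)$. This would give $e$ edges with $d\le0$.
\end{proof}

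For a component $C$, let $J(C)$ consist of the $k$-sets covered by $C$ and the missing sets of the diamonds in $C$.

\begin{lemma}\label{lem:component}
A tight component $C$ covers exactly $(R-1)|C|+1$ sets of size $k$, and $J(C)$ has at least $|C|-1$ further members.
\end{lemma}

\begin{proof}
Order the edges so that each edge $A$ after the first is adjacent to an earlier edge $A'$. By tightness, $A$ meets the union of all earlier edges exactly in the $k$-set $A\cap A'$. So $A$ covers $R-1$ new $k$-sets, which proves the first claim.

Choose a missing set of $\{A,A'\}$. It contains a vertex that first appears in $A$, so it differs from the sets chosen before and lies in no earlier edge. It does not lie in $A$. It lies in no later edge, since the only $k$-set of old vertices in a new edge is one that is already covered.
\end{proof}

For the rest of this section, $\F'$ is obtained from $\F$ by Lemma~\ref{lem:clean}, and $U=U(\F')$. Let $\F_1$ be the union of all dense subsets of $\F'$ with at most $e$ edges. Then $\F_2=\F'\setminus\F_1$ is admissible.

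\subsection{The dense sets}

\begin{lemma}\label{lem:dense}
The $r$-graph $\F_1$ is a union of components of $\F'$, and it covers no missing set of a diamond of $\F_2$. Moreover, $|\F_1|\le\frac34|U|$.
\end{lemma}

\begin{proof}
Let $S$ be maximal under inclusion among the dense sets with at most $e$ edges, and put $X=V(S)$. We have $|S|\le e-2$. By maximality and \eqref{eq:glue}, no edge or diamond disjoint from $S$ has $k$ vertices in $X$. This proves the first sentence.

Let $\mathcal I$ be the set of edges with exactly $k-1$ vertices in $X$, and join two of them if they meet outside $X$. If $G\subseteq\mathcal I$ is connected in this sense, then $|V(G)\setminus X|\le(r-k)|G|+1$, and so
\[
d(S\cup G)=d(S)+|V(G)\setminus X|-(r-k)|G|\le0.
\]
Thus no such $G$ has $e-|S|$ edges, and hence all of them have fewer. Maximality of $S$ now gives $d(S\cup G)\ge0$, so $|V(G)\setminus X|>(r-k)|G|$. Summing over the maximal connected $G$ yields $|\mathcal I|\le n/(r-k)$.

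Below, $T$ ranges over $(k-1)$-sets and $\deg T$ is the number of edges of $\F'$ containing $T$. We have shown that every $A\in\F_1$ satisfies
\[
\sum_{T\subseteq A}\deg T\le\frac{n}{r-k}+O(1).
\]
Let $u(T)$ be the number of members of $U$ containing $T$, so that $u(T)\ge n-k+1-(r-k+1)\deg T$. Put $B=\binom r{k-1}\ge k+1$. By the Cauchy--Schwarz inequality,
\[
k|U|=\sum_Tu(T)\ge\sum_{A\in\F_1}\sum_{T\subseteq A}\frac{u(T)}{\deg T}\ge\big(B^2(r-k)-B(r-k+1)-o(1)\big)|\F_1|.
\]
Finally, $B^2(r-k)-B(r-k+1)\ge B(B-2)\ge k^2-1\ge3k/2$.
\end{proof}

\subsection{The remaining components}

Form a graph $\Gamma$ on the components of $\F_2$ by joining $C$ and $C'$ if $J(C)\cap J(C')\ne\emptyset$. Call a connected component $\mathcal K$ of $\Gamma$ a \emph{cluster} if some $C\in\mathcal K$ has at least three edges.

\begin{lemma}\label{lem:cluster}
A cluster $\mathcal K$ contains $O(1)$ edges in total, and $\bigcup_{C\in\mathcal K}J(C)$ contains at least $1+\sum_{C\in\mathcal K}(|C|-2)$ members of $U$.
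\end{lemma}

\begin{proof}
Fix $C_0\in\mathcal K$ with $|C_0|\ge3$, and call the connected components of $\mathcal K-C_0$ \emph{branches}. List a branch as $C_1,\ldots,C_t$, where $J(C_1)$ and $J(C_0)$ share a set $P$, and each $C_i$ with $i\ge2$ is joined to one of $C_1,\ldots,C_{i-1}$.

Add these components in order. In each one, start with an edge or a diamond whose vertex set contains the shared $k$-set, and continue one adjacent edge at a time. This gives nested sets with $d\le0$ whose vertex sets contain $P$. Their sizes grow from $0$ to $w=\sum_{i=1}^t|C_i|$ in steps of at most two. Also, $C_0$ has tight subsets of all sizes $2,\ldots,|C_0|$ whose vertex sets contain $P$. Taking unions, we get sets with $d\le0$ of every size from $2$ to $|C_0|+w$. Therefore $|C_0|+w<e$.

As $\F_2$ is admissible, \eqref{eq:glue} now shows that $C_i$ has exactly $k$ vertices in $V(C_0\cup\cdots\cup C_{i-1})$. So $J(C_i)$ shares only one member with $J(C_0)\cup\cdots\cup J(C_{i-1})$. Components in different branches have disjoint families $J$. It follows that there are at most $|J(C_0)|$ branches, which proves the first claim, and that
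\[
\Big|\bigcup_{C\in\mathcal K}J(C)\Big|=\sum_{C\in\mathcal K}|J(C)|-(|\mathcal K|-1).
\]
By Lemma~\ref{lem:component}, at least $1+\sum_{C\in\mathcal K}(|C|-2)$ of these sets are not covered by a member of $\mathcal K$. They are not covered by the rest of $\F_2$, by the definition of $\Gamma$, nor by $\F_1$, by Lemma~\ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Let $\kappa$ be the number of clusters, and let $\sigma$ be the number of one-edge components of $\F_2$ outside the clusters. Summing over all components $C$ of $\F'$, Lemmas~\ref{lem:dense} and~\ref{lem:cluster} give
\[
\sum_C(|C|-2)\le|\F_1|+(|U|-\kappa)-\sigma\le\tfrac74|U|-\kappa-\sigma.
\]
By Lemma~\ref{lem:component},
\[
\Lambda:=\binom nk-\Big(R-\frac12\Big)|\F'|=|U|-\frac12\sum_C(|C|-2)\ge\frac{|U|}8+\frac{\kappa+\sigma}2.
\]
Let $\HH$ be the union of the two-edge components of $\F_2$. Then $|\F'\setminus\HH|\le|\F_1|+O(\kappa)+\sigma=O(\Lambda)$, and so $|U(\HH)|=O(\Lambda)$. Since $|\F'|\ge|\F|-O(n^{k-1})$, the lemma follows.
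\end{proof}

\section{Proof of Lemma~\ref{lem:uncovered}}\label{sec:uncovered}

\subsection{Reduction to pairs}

An \emph{exposed diamond} is a component which is a diamond and whose missing sets are all uncovered. We shall deduce Lemma~\ref{lem:uncovered} from the following statement.

\begin{lemma}\label{lem:pairs}
Let $k=2$, let $r,e,h$ be as in Theorem~\ref{thm:main}, and fix $\gamma>0$. If an admissible $r$-graph $\HH$ on $[n]$ has at least $\gamma n^2$ exposed diamonds, then $|U(\HH)|=\Omega_\gamma(n^{2-1/h})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:uncovered}, assuming Lemma~\ref{lem:pairs}]
We may assume that $\HH$ covers at least half of all $k$-sets, so it has $\Omega(n^k)$ diamonds. Draw an arc $C'\to C$ if an edge of the diamond $C$ covers a missing set of the diamond $C'$.

Fix $C$ and an edge $A\in C$. Consider the diamonds other than $C$ that have a directed path to $C$ whose last arc is due to $A$. Adding them to $\{A\}$ in order of the length of a shortest such path gives sets with $d\le0$ of sizes $3,5,7,\ldots$. As $e$ is odd, there are at most $(e-3)/2$ of them. Hence at most $e-2$ diamonds, including $C$, can reach $C$.

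It also follows that a directed cycle $C_j\to\cdots\to C_1\to C_j$ would have $j\le(e-1)/2$. In such a cycle $d(C_1\cup\cdots\cup C_{j-1})\le0$, and $V(C_1\cup\cdots\cup C_{j-1})$ contains both a missing set and a covered $k$-set of $C_j$. By \eqref{eq:glue} the union of the cycle would be dense. So there are no directed cycles, and every diamond reaches a sink. The sinks are the exposed diamonds, and thus there are $\Omega(n^k)$ of these.

A $(k-2)$-set lies in at most $n^2$ spines. Consequently $\Omega(n^{k-2})$ sets of size $k-2$ each lie in the spines of $\Omega(n^2)$ exposed diamonds. One of them, say $Z$, lies in $O(|U(\HH)|/n^{k-2})$ uncovered $k$-sets. Consider the link $\{A\setminus Z:Z\subseteq A\in\HH\}$ on $[n]\setminus Z$, with parameters $(r-k+2,2)$ in place of $(r,k)$. Passing to the link preserves $d$ and $h$. So the link is admissible, and it has $\Omega(n^2)$ exposed diamonds. Lemma~\ref{lem:pairs} gives $|U(\HH)|/n^{k-2}=\Omega(n^{2-1/h})$.
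\end{proof}

For the rest of this section we work in the setting of Lemma~\ref{lem:pairs}, and constants may depend on $\gamma$. Put
\[
U=U(\HH),\qquad s=n^2/|U|,\qquad \ell=h-2.
\]
We must show that $s^{\ell+2}=O(n)$, so we may assume that $s$ exceeds any given constant.

At most $\gamma n/4$ vertices have degree more than $8n/(\gamma s)$ in the graph $U$, and each vertex lies in fewer than $n$ components. Call a pair \emph{popular} if it is a missing pair of at least $e$ exposed diamonds. At most $e|U|\le\gamma n^2/4$ exposed diamonds have an unpopular missing pair. Hence there is a family $\DD$ of at least $\gamma n^2/2$ exposed diamonds whose vertices all have degree $O(n/s)$ in $U$ and whose missing pairs are all popular.

A \emph{cherry} is a triple $(u,v,w)$ such that $uw,vw\in U$ and $w$ is a vertex of a member of $\DD$. There are $O(n^3/s^2)$ cherries. It therefore suffices to prove that
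\begin{equation}\label{eq:goal}
\text{there are $\Omega(n^2s^\ell)$ cherries.}
\end{equation}

If $e=3$, then $r\ge4$ and $\ell=0$. Each member of $\DD$ gives a cherry, with $u,v$ tips of one edge and $w$ a tip of the other. The pair $uv$ determines the diamond, so \eqref{eq:goal} holds. From now on let $e\ge5$.

\subsection{Units and chains}

The following lemma supplies uncovered pairs.

\begin{lemma}\label{lem:closed}
Let $S$ be a tight union of at most $(e-1)/2$ members of $\DD$. Then every pair in $V(S)$ that is not covered by $S$ belongs to $U$.
\end{lemma}

\begin{proof}
Otherwise we can add an edge to $S$ and obtain a set of odd size at most $e$ with $d\le0$. Its vertex set contains a popular pair. As long as the set has fewer than $e$ edges, some diamond with this missing pair is disjoint from it and can be added. We reach $e$ edges with $d\le0$, a contradiction.
\end{proof}

To form chains we need pieces with two uncovered pairs. For $r=3$ a diamond has only one missing pair, so we use two diamonds at a time. Let $m=1$ if $r\ge4$ and $m=2$ if $r=3$.

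\begin{lemma}\label{lem:units}
There are $\Omega(n^2s^{m-1})$ tight sets, called \emph{units}, each a union of $m$ members of $\DD$. In the vertex set of each unit two pairs from $U$ are marked as its \emph{ports}, so that the following hold.
\begin{itemize}
\item[{\rm(i)}] No proper tight subset of a unit has a port of that unit in its vertex set.
\item[{\rm(ii)}] For each of its ports, a unit covers a pair disjoint from that port.
\item[{\rm(iii)}] A diamond lies in $O(s^{m-1})$ units, and in at most one unit with a given port.
\item[{\rm(iv)}] Every port is a port of $\Omega(s^m)$ units.
\end{itemize}
\end{lemma}

\begin{proof}
If $r\ge4$, take the members of $\DD$ and mark two missing pairs in each. Then (i)--(iii) are clear.

Let $r=3$. Split the members of $\DD$ with each given missing pair into groups of size exactly $\lfloor\gamma s/4\rfloor$. This leaves over at most $\gamma s|U|/4=\gamma n^2/4$ diamonds in total. Take as units all unions of two diamonds in the same group. There are $\Omega(n^2s)$ of them, and each has the form
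\begin{equation}\label{eq:unit}
\{xab,\ yab,\ xa'b',\ ya'b'\}.
\end{equation}
The six vertices are distinct because the two diamonds are different components. Mark $aa'$ and $bb'$, which lie in $U$ by Lemma~\ref{lem:closed}.

A tight subset whose vertex set contains a port uses both diamonds. By \eqref{eq:glue}, both of its parts span $x$ and $y$, which proves (i). The pairs $xb$ and $xa$ give (ii). A unit is determined by the diamond $\{xab,yab\}$ and the port $aa'$, since its other diamond is the component covering $xa'$. This and the size of the groups give (iii).

In both cases, repeatedly discard all units at a port that belongs to fewer than $cs^m$ remaining units. At most $cs^m|U|=cn^2s^{m-1}$ units are discarded. For a small constant $c>0$ at least half of the units survive, and they satisfy (iv).
\end{proof}

For each unit, declare one port to be \emph{initial}, and fix a covered pair disjoint from it. A \emph{chain of length $j$} is a sequence $S_0,P_0,S_1,\ldots,P_{j-1},S_j$ with the following properties: the $S_i$ are pairwise edge-disjoint units, $P_0$ is the initial port of $S_0$, each $P_i$ is a port of both $S_i$ and $S_{i+1}$, and consecutive pairs $P_i$ are different. We only consider lengths with
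\begin{equation}\label{eq:length}
j\ge1\quad\text{and}\quad m(j+1)\le(e-1)/2.
\end{equation}
By (iii) and (iv), every unit starts $\Omega(s^{mj})$ chains of length $j$. Only $O(1)$ chains have the same set of edges.

By \eqref{eq:glue} and admissibility, any union of consecutive units of a chain is tight, and
\begin{equation}\label{eq:cut}
V(S_0\cup\cdots\cup S_i)\cap V(S_{i+1}\cup\cdots\cup S_j)=P_i\qquad(0\le i<j).
\end{equation}
Let $uv$ be the covered pair fixed for $S_0$. Choose $w\in V(S_j)\setminus P_{j-1}$, taking $w$ in the spine of $S_j$ if $r\ge4$. By \eqref{eq:cut}, the vertices $u,v$ occur only in $S_0$ and the vertex $w$ occurs only in $S_j$. Lemma~\ref{lem:closed} shows that $(u,v,w)$ is a cherry. We call it the \emph{cherry of the chain}.

The next two lemmas will let us recover a chain from its cherry. Similar facts for triple systems appear in \cite[Lemmas 2.3 and 4.4]{CWZ}.

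\begin{lemma}\label{lem:intersection}
Let $S,S'$ be tight sets with at least three common vertices, and suppose that $S\cup S'$ has no dense subset. Then $S\cap S'$ is nonempty and tight, and $V(S\cap S')=V(S)\cap V(S')$.
\end{lemma}

\begin{proof}
By \eqref{eq:glue} the sets are not disjoint. Then
\[
d(S\cup S')+d(S\cap S')=|V(S\cap S')|-|V(S)\cap V(S')|\le0,
\]
and both terms on the left are nonnegative.
\end{proof}

\begin{lemma}\label{lem:minimal}
For a chain with cherry $(u,v,w)$, put $W_0=\{u,v,w\}$ and $W_1=P_0\cup\{w\}$. Let $t\in\{0,1\}$. If $T\subseteq S_t\cup\cdots\cup S_j$ is tight and $W_t\subseteq V(T)$, then $T=S_t\cup\cdots\cup S_j$.
\end{lemma}

\begin{proof}
If $t=j$, then $t=1$ and this is Lemma~\ref{lem:units}(i). So let $t<j$. The set $T$ meets $S_j$ because $w\in V(T)$. It also meets $S_t$. For $t=0$ this holds because $u\in V(T)$, and for $t=1$ it follows from \eqref{eq:cut} and $P_0\ne P_1$.

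For $t\le i<j$, let $T_{\le i}=T\cap(S_t\cup\cdots\cup S_i)$ and $T_{>i}=T\setminus T_{\le i}$. Both sets are nonempty and have $d\ge0$, and their common vertices lie in $P_i$. By \eqref{eq:glue}, both are tight and both vertex sets contain $P_i$. In particular, $T\cap S_t$ and $T\cap S_j$ are tight sets spanning a port. For $t<i<j$, the tight sets $T_{\le i}$ and $T_{>i-1}$ both span $P_{i-1}\cup P_i$. By Lemma~\ref{lem:intersection}, their intersection $T\cap S_i$ is tight and spans $P_i$. Now Lemma~\ref{lem:units}(i) gives $S_i\subseteq T$ for all $t\le i\le j$.
\end{proof}

\subsection{Counting cherries}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
It remains to prove \eqref{eq:goal} for $e\ge5$. Here $\ell=\lfloor(e+1)/4\rfloor$ if $r\ge4$, and $\ell=\lfloor e/4\rfloor$ if $r=3$.

\medskip\noindent\emph{Case 1: $r\ge4$, or $r=3$ and $\ell$ is even.} Take $j=\ell/m$. Then \eqref{eq:length} holds: for $r\ge4$ we have $\ell+1\le(e-1)/2$, and for $r=3$ we have $\ell+2\le2\ell\le(e-1)/2$. By Lemma~\ref{lem:units}(iii) we can greedily select $\Omega(n^2)$ pairwise edge-disjoint units. They start $\Omega(n^2s^\ell)$ chains of length $j$. It suffices to show that two of these chains with the same cherry $(u,v,w)$ have the same edges.

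The pair $uv$ determines the first unit, and hence $P_0$. Let $S$ and $S'$ be the unions of the other units in the two chains. These are tight sets of $2\ell$ edges, and both span the three vertices of $W_1=P_0\cup\{w\}$. If $|S\cup S'|\le e$, then Lemmas~\ref{lem:intersection} and~\ref{lem:minimal} give $S=S\cap S'=S'$.

Otherwise $4\ell=e+1$ and $S\cap S'=\emptyset$. This forces $r\ge4$ and $j=\ell\ge2$. Obtain $S^-$ from $S$ by removing one edge of its last diamond. The other edge of that diamond contains $w$ and a vertex of $P_{j-1}$. So $d(S^-)\le1$ and $W_1\subseteq V(S^-)$. By \eqref{eq:glue}, the set $S^-\cup S'$ of $e$ edges has $d\le1+2-3=0$, a contradiction.

\medskip\noindent\emph{Case 2: $r=3$ and $\ell\ge3$ is odd.} Take $j=(\ell-1)/2$, which satisfies \eqref{eq:length}, and consider all $\Omega(n^2s^{1+2j})=\Omega(n^2s^\ell)$ chains of length $j$. Let $S,S'$ be the edge sets of two chains with the same cherry $(u,v,w)$. Each consists of $\ell+1$ diamonds, and both contain the diamond covering $uv$. Hence $|S\cup S'|\le4\ell+2\le e+1$. A dense set of $e+1$ triples spans at most $e+2$ vertices, which is impossible in a free $3$-graph. So $S\cup S'$ has no dense subset, and Lemmas~\ref{lem:intersection} and~\ref{lem:minimal} give $S=S'$.

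\medskip\noindent\emph{Case 3: $r=3$ and $\ell=1$.} By Lemma~\ref{lem:closed}, each of the $\Omega(n^2s)$ units \eqref{eq:unit} gives a cherry $(a,b,a')$. The pair $ab$ determines the first diamond, and then $xa'$ determines the second.

\medskip This proves \eqref{eq:goal} in all cases. Hence $n^2s^\ell=O(n^3/s^2)$, that is, $|U|=\Omega(n^{2-1/h})$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:five}}\label{sec:constructions}

A \emph{packing} is a family of diamonds no two of which cover the same $k$-set. If the union of a packing on $[n]$ is free and leaves $M$ sets of size $k$ uncovered, then $D(n)\le 2M/(2R-1)$. Note also that $D(n)\ge-O(n^{k-1})$ by Lemma~\ref{lem:stability}.

\subsection{Three edges}\label{sub:three}

Here $k=2$. Wilson's theorem \cite{Wilson} implies that for every graph $G$ with at least one edge, some complete graph $K_N$ with $N\ge2$ has an edge-decomposition into copies of $G$. We apply it to the graph of pairs covered by a diamond, and fix a packing on $[N]$ that covers every pair.

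We blow this packing up in such a way that the missing pairs lie in point--line incidence graphs. Linear maps with small images are used for a similar purpose in \cite{BPSWZ}, and sparse graphs with quadratically many copies of $K_{t,t}$ are constructed in \cite{PTY}.

\begin{lemma}\label{lem:blowup}
Let $q\equiv1\pmod{r!}$, and let $V_1,\ldots,V_N$ be disjoint sets of size $q^2$. There is a packing that covers exactly the pairs meeting two different sets $V_i$, and whose diamonds have $O(q^3)$ distinct missing pairs in total.
\end{lemma}

\begin{proof}
Identify each $V_i$ with $\mathbb Z_q^2$. Take a diamond of the fixed packing, with spine $\{a,b\}$ and with tips $x_1,\ldots,x_{r-2}$ in one edge and $y_1,\ldots,y_{r-2}$ in the other. For each $(\alpha,\beta,\gamma,\delta)\in\mathbb Z_q^4$, place a copy of it on the vertices
\[
(\alpha,\delta)\in V_a,\qquad(\beta,\gamma)\in V_b,\qquad(\alpha+i\beta,\gamma+i\delta)\in V_{x_i},\qquad(\alpha+j\gamma,\beta+j\delta)\in V_{y_j}.
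\]
The numbers $1,\ldots,r-2$ and their nonzero differences are invertible modulo $q$. So any two of these vertices that lie in a common edge determine $(\alpha,\beta,\gamma,\delta)$. The $q^4$ copies therefore cover each pair between the corresponding two parts exactly once.

On the other hand, the vertices $(\xi_1,\xi_2)\in V_{x_i}$ and $(\zeta_1,\zeta_2)\in V_{y_j}$ of any copy satisfy $\xi_1+j\xi_2=\zeta_1+i\zeta_2$. So the copies have at most $(r-2)^2q^3$ missing pairs in total. Doing this for every diamond of the fixed packing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Theorem~\ref{thm:main} gives $D(n)=\Omega(n^{3/2})$, so we need $D(n)=O(n^{3/2})$. Say that a packing \emph{wastes} a pair if the pair is uncovered or is a missing pair of one of its diamonds. Let $w(n)$ be the least number of pairs wasted by a packing on $[n]$.

For $n\ge N$, take the largest $q\equiv1\pmod{r!}$ with $Nq^2\le n$. Then $n-Nq^2=O(\sqrt n)$. Using Lemma~\ref{lem:blowup} between the parts and an optimal packing inside each part, we get
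\[
w(n)\le Nw(q^2)+O(n^{3/2}).
\]
Since $Nq^3\le N^{-1/2}n^{3/2}$, induction gives $w(n)=O(n^{3/2})$.

From an optimal packing delete the at most $w(n)$ diamonds that cover a missing pair. Then $O(n^{3/2})$ pairs are uncovered. Consider any three remaining edges. If two of them form a diamond, the third has at most one vertex in that diamond. Otherwise any two of them share at most one vertex. In both cases they span at least $3r-3$ vertices, so the union of the packing is free.
\end{proof}

For $r=3$ one can instead take parts $\mathbb Z_q$ with $q=\lfloor n/N\rfloor$, spine vertices $\alpha$ and $\beta$, and both tips equal to $\alpha+\beta$. Then $w(n)\le Nw(q)+O(n)$, which gives the bound $D_{3,2,3}(n)=O(n\log n)$ mentioned in the introduction.

\subsection{Five edges}

We use the theory of conflict-free matchings, developed independently in \cite{DPconflict,GJKKL}. In the form below, (C3) implies the two conditions on conflicts of size two in the original statement.

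\begin{lemma}[see Theorem 1.3 in \cite{GJKKL}]\label{lem:matching}
For all integers $a,t\ge2$ there is $\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$ and all sufficiently large $\Delta$. Let $\mathcal A$ be an $a$-graph on at most $\exp(\Delta^{\epsilon^3})$ vertices, with all degrees $(1\pm\Delta^{-\epsilon})\Delta$ and all pair degrees at most $\Delta^{1-\epsilon}$. Suppose that some sets of between $2$ and $t$ edges are declared to be conflicts, so that
\begin{itemize}
\item[{\rm(C1)}] every edge lies in at most $t\Delta^{j-1}$ conflicts of size $j$;
\item[{\rm(C2)}] for $2\le i<j$, any $i$ edges lie in at most $\Delta^{j-i-\epsilon}$ conflicts of size $j$;
\item[{\rm(C3)}] every edge lies in at most $\Delta^{1-\epsilon}$ conflicts of size $2$.
\end{itemize}
Then $\mathcal A$ has a matching that contains no conflict and misses at most $\Delta^{-\epsilon^3}|V(\mathcal A)|$ vertices.
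\end{lemma}

As in \cite{64}, we reserve a random family of $k$-sets to serve as missing sets. If two diamonds share a missing set, then no edge should join their other vertices. To arrange this at a small cost, we label the vertices by vectors and force the labels of such vertices to be correlated. This idea comes from the geometric construction of induced matchings in \cite{AMS}.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $g=2(r-k)$, so that a diamond has $g+k$ vertices, and let $Q$ be its number of missing sets. Let $\eta>0$ be a small constant, and set
\[
L=\lfloor\eta\log_2n\rfloor,\qquad\beta=2\exp\big(-L/(32g^2)\big),\qquad\rho=\sqrt\beta,\qquad p=(1-\rho)^{2R-1}(\rho2^{-gL})^Q.
\]
Then $\rho=n^{-\Theta(\eta)}$. We choose $\eta<1/2$ so small that $\rho p^4\ge n^{-1/4}$.

After discarding fewer than $n^\eta$ vertices, which affects $O(n^{k-1/2})$ sets of size $k$, we may assume that $2^L$ divides $n$. Fix a map $\tau:[n]\to\{-1,1\}^L$ that takes every value equally often. Call a pair $uv$ \emph{biased} if $|\langle\tau(u),\tau(v)\rangle|>L/(4g)$. By Hoeffding's inequality, each vertex lies in at most $\beta n$ biased pairs.

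\medskip\noindent\emph{Candidates.} Let $\mu$ be the distribution of the sum of $g$ independent uniform elements of $\{-1,1\}^L$. For a diamond $C$ on vertices from $[n]$ and a missing set $P$ of $C$, put $z(C,P)=\sum_{v\in V(C)\setminus P}\tau(v)$. Make the following random choices independently. Each $k$-set $P$ is red with probability $\rho$ and blue otherwise, and it receives a label $z_P$ with distribution $\mu$. Each diamond $C$ is \emph{active} with probability
\[
\prod_P\frac{2^{-gL}}{\mu(z(C,P))}\le1,
\]
where $P$ ranges over its missing sets.

Call $C$ \emph{eligible} if no biased pair consists of tips from different edges of $C$. An eligible diamond $C$ is a \emph{candidate} if it is active, the $k$-sets it covers are blue, and each of its missing sets $P$ is red with $z_P=z(C,P)$. Every eligible diamond is a candidate with probability exactly $p$.

Let $\mathcal A$ be the $(2R-1)$-graph on the blue $k$-sets in which each candidate gives one edge, namely the family of $k$-sets that it covers. This family determines the candidate, and we identify the two.

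We use the following concentration estimate. Fix a set $W$ of $O(1)$ vertices, and condition on the choices made for $k$-sets and diamonds inside $W$. Let $Y$ count the members of a given collection of bounded families of diamonds that consist of candidates, where each family has $v\ge1$ vertices outside $W$. There are $O(n^i)$ choices involving exactly $i\ge1$ vertices outside $W$, and each changes $Y$ by $O(n^{v-i})$. By the bounded differences inequality \cite{McD},
\begin{equation}\label{eq:conc}
|Y-\mathbb EY|\le n^{v-1/3}\quad\text{with probability }1-\exp(-\Omega(n^{1/3})).
\end{equation}
We apply this polynomially many times, so with high probability all the resulting estimates hold together. With high probability there are also at most $2\rho\binom nk$ red sets.

A given $k$-set is covered by $M=\Theta(n^g)$ diamonds. At most $O(\beta n^g)$ of them are ineligible, since the $k$-set cannot contain tips from both edges. By \eqref{eq:conc}, all degrees in $\mathcal A$ are $(1\pm O(\rho))\Delta$, where $\Delta=pM/(1-\rho)$. Pair degrees are $O(n^{g-1})$.

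\medskip\noindent\emph{Conflicts.} The \emph{excess} of a family of $j$ candidates is the number of vertices it spans minus $gj+k$. The conflicts are the following:
\begin{itemize}
\item[(a)] families of at most five candidates that are minimal, under inclusion, with negative excess;
\item[(b)] families of three, four or five candidates with excess $0$, in which every proper subfamily of size at least two has positive excess;
\item[(c)] pairs $C,C'$ of candidates such that neither vertex set contains a biased pair, $P=V(C)\cap V(C')$ is a missing set of both, and some pair $uw$ with $u\in V(C)\setminus P$ and $w\in V(C')\setminus P$ is not biased.
\end{itemize}

Given $i\ge2$ members of a conflict of size $j>i$, the other members have at most $g(j-i)-1$ further vertices. So there are $O(n^{g(j-i)-1})=O(\Delta^{j-i}n^{-3/4})$ ways to complete the conflict. Likewise, a candidate lies in $O(\Delta^{j-1}n^{-3/4})$ conflicts of type (a) and size $j$.

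In a conflict of type (b), any two diamonds share fewer than $k$ vertices, so the events that they are candidates are independent. By \eqref{eq:conc} with $W=V(C)$, a candidate $C$ lies in $O(n^{g(j-1)}p^{j-1})=O(\Delta^{j-1})$ such conflicts of size $j$.

For type (c), condition on the choices inside $V(C)$, where $C$ is a candidate with no biased pair. Fix $P$ and $u$, and put $z=z_P=z(C,P)$. Then
\[
\langle\tau(u),z\rangle\ge L-(g-1)\frac L{4g}\ge\frac{3L}4.
\]
Condition $g$ independent uniform elements of $\{-1,1\}^L$ on having sum $z$. Each of them then has independent coordinates and mean $z/g$. By Hoeffding's inequality, its inner product with $\tau(u)$ is at most $L/(4g)$ with probability at most $\beta$. Hence only $O(n^g\mu(z)\beta)$ diamonds $C'$ meeting $V(C)$ exactly in the common missing set $P$ have $z(C',P)=z$ and a vertex $w\notin P$ with $uw$ not biased. Each is a candidate with conditional probability at most $p/(\rho\mu(z))$. By \eqref{eq:conc}, $C$ lies in $O(\beta\Delta/\rho+n^{g-1/3})=O(\rho\Delta)$ conflicts of type (c).

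Thus Lemma~\ref{lem:matching} applies with a large constant $t$ and a small constant $\epsilon$. It gives a packing without conflicts that covers all but $O((\rho+\Delta^{-\epsilon^3})n^k)$ sets of size $k$. Delete the $O(\beta n^k)$ diamonds that cover a $k$-set containing a biased pair, and let $\F$ be the union of the others. By eligibility, no remaining diamond has a biased pair in its vertex set. Since $|U(\F)|\le n^{k-\Omega(1)}$, it remains to check that $\F$ is free.

\medskip\noindent\emph{Freeness.} Suppose that $S\subseteq\F$ has three or five edges and $d(S)\le0$. Let $C_1,\ldots,C_j$ be the diamonds of the packing that meet $S$, so $2\le j\le5$, and put $S_i=S\cap C_i$. For a vertex $x$, let $a(x)$ and $b(x)$ count the sets $V(S_i)$ and $V(C_i)$, respectively, that contain $x$. All the $S_i$ and $C_i$ are tight, so
\[
0\ge d(S)=k(j-1)-\sum_x\max\{a(x)-1,0\}\ge k(j-1)-\sum_x\max\{b(x)-1,0\}.
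\]
The right side is the excess of $\{C_1,\ldots,C_j\}$, which is nonnegative by (a). So equality holds throughout, and $a(x)=b(x)$ whenever $b(x)\ge2$.

By (a) and (b), a minimal subfamily of size at least two with excess $0$ is a pair, say $C_1,C_2$. These diamonds share exactly a $k$-set $P$. If $P$ were blue, both would cover it. So $P$ is red and is a missing set of both. As $P\subseteq V(S_1)\cap V(S_2)$, we get $S_1=C_1$ and $S_2=C_2$.

Hence $|S|=5$, and by \eqref{eq:glue} the fifth edge meets $V(C_1\cup C_2)$ in a $k$-set $T$. This set is blue and is not covered by $C_1$ or $C_2$, so it lies in neither $V(C_1)$ nor $V(C_2)$. It therefore contains vertices $u\in V(C_1)\setminus P$ and $w\in V(C_2)\setminus P$. By (c) the pair $uw$ is biased. But no edge of $\F$ contains a biased pair, and this contradiction completes the proof.
\end{proof}

\end{document}
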